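\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,hyperref}

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bM{\mathbb{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cF{\mathcal{F}}
\newcommand\tQ{\widetilde Q}
\newcommand\su{\mathsf{u}}
\newcommand\sk{\mathsf{k}}
\newcommand\av[2]{\langle #1\rangle_{#2}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Fully nonlinear kinetic equations]{Global $L_p$ estimates and solvability for fully nonlinear kinetic equations with VMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
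\subjclass[2020]{35K70, 35K55, 35H10, 35B45, 49L12}
\keywords{Kinetic Bellman equations, fully nonlinear equations, mixed-norm Sobolev estimates, Muckenhoupt weights, vanishing mean oscillation.}

\begin{abstract}
We consider fully nonlinear kinetic equations that are uniformly elliptic in the velocity variable, such as the Bellman equations of controlled Langevin dynamics. On small kinetic cylinders, the principal part is assumed to be close in the mean to a convex operator. The equation itself need not be convex, and the ellipticity ratio is arbitrary. We establish maximal regularity and unique solvability in weighted mixed-norm Sobolev spaces for all exponents above the critical exponent $p_*$ of the kinetic Aleksandrov estimate. We also show that the $L_p$ estimate fails for the Pucci operator when $2d+1<p<p_*$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $d\ge1$ and $z=(t,x,v)$, where $t\in\bR$ and $x,v\in\bR^d$. We set $\bR^{1+2d}_T=\{z:t<T\}$ and $Y=\partial_t-v\cdot D_x$.

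The subject of this paper is the fully nonlinear kinetic equation
\begin{equation}\label{eq}
Yu+\lambda u=H(z,u,D_vu,D_v^2u),
\end{equation}
where $H$ is uniformly elliptic in its last argument and may be discontinuous in $z$. The main example is the Bellman equation
\begin{equation}\label{bell}
Yu+\lambda u=\sup_{\omega}\big[a^{ij}(\omega,z)D_{v_iv_j}u+b^i(\omega,z)D_{v_i}u+c(\omega,z)u+f(\omega,z)\big].
\end{equation}
Up to time reversal, this is the dynamic programming equation for a particle with $dX=V\,dt$ and $dV=b\,dt+\sqrt{2a}\,dW$, where both the force and the noise are controlled.

Our aim is a Calder\'on--Zygmund theory for Eq.~\eqref{eq}. If the free term is in $L_p$, we want a unique solution with $Yu$, $D_v^2u$, and $(-\Delta_x)^{1/3}u$ in $L_p$.

For nondegenerate equations, such a theory goes back to Caffarelli \cite{C} (see also \cite{Es,W,CKS}). Bellman equations with VMO coefficients were treated in \cite{K10,DKL}, relaxed convexity assumptions in \cite{K18}, and weighted mixed norms in \cite{DK19}. The general theory of degenerate Bellman equations \cite{K80,Li} applies to \eqref{bell}, but its second derivative estimates require, roughly, two bounded derivatives of the coefficients and the free terms. For linear kinetic equations, $L_p$ estimates were proved in \cite{BCM,BCLP,DY,BB}, and quasilinear equations were studied in \cite{NZ}. A basic obstacle in the fully nonlinear case was the lack of a kinetic Krylov--Safonov theorem, which was posed as a problem in \cite{Si}. It was removed in two recent preprints, \cite{HZ} by Hao and Zhang and \cite{L+} by Loher, Mooney, Mouhot, Niebel, Silvestre, and Zhu. The latter presents a proof found by the AI system Astra. These results concern linear equations with measurable coefficients and give no control of second derivatives. We use them in the form of Theorem \ref{KS}. We know of no previous $L_p$ maximal regularity result for kinetic equations that are nonlinear in $D_v^2u$.

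Our results are as follows. First, we prove a global estimate in weighted mixed-norm spaces for every ellipticity ratio. Second, we prove unique solvability, both in the whole space and for the Cauchy problem with data of polynomial growth. Convexity is required only of the operators that approximate the principal part, so some Isaacs equations are covered as well. Third, among the exponents $p>2d+1$, our range is optimal up to its endpoint. Unlike the linear theory of \cite{DY}, and like the nonlinear theory of \cite{DKL,DK19}, our theory requires small mean oscillation in $t$ as well.

Let us describe the argument. It is built on the method of Dong and Yastrzhembskiy \cite{DY}. One splits $u$ into a solution of the homogeneous equation and a remainder by solving a problem with no boundary in $x$. The first part is shown to be regular in $x$ by iterating a fractional gain. The difficulty is that $Yu$ and $D_v^2u$ do not control $u$ modulo affine functions of $v$, as $u=x_1+tv_1$ shows. The key idea of \cite{DY} is to bring in $(-\Delta_x)^{1/3}u$ and to estimate its tails by maximal functions over cylinders elongated in $x$.

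For a nonlinear equation, one cannot apply $(-\Delta_x)^{1/3}$ to the equation or subtract two solutions without losing the structure. We therefore make three changes.
\begin{itemize}
\item The fractional derivative enters only through a Poincar\'e inequality. The gain in $x$ comes from difference quotients, as in \cite[Chapter 5]{CC}. After that we freeze $x$ and use the parabolic theory. For linear equations, such freezing also appears in \cite{LMM}.
\item The proofs in \cite{K10,DKL} rely on Lin's $W^{2}_\varepsilon$ estimate \cite{Lin}, of which we know no kinetic version. We use convexity instead. It gives a one-sided inequality with constant coefficients, hence an $L_1$ bound, and then a weak type $(1,1)$ estimate applies. Related uses of convexity can be found in \cite[Chapter 6]{CC} and \cite{CS}.
\item Solutions are constructed from semiconvex solutions in the spirit of \cite{K80,Li}, a cut-off of $H$ similar to Krylov's \cite{K18}, and a policy improvement step as in \cite{HK}.
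\end{itemize}

Section \ref{s2} contains the assumptions and the main results. In Section \ref{s3}, we list the known results that we use and prove a maximum principle. Sections \ref{s4} and \ref{s5} deal with solvability and mean oscillation estimates for equations with constant coefficients. The main results are proved in Section \ref{s6}.

\section{Notation and statement of the main results}\label{s2}

\subsection{Notation and assumptions}
Let $B_r=\{y\in\bR^d:|y|<r\}$ and
$$
\tQ_{r,R}(z_0)=\{z:|t-t_0|<r^2,\ |v-v_0|<r,\ |x-x_0+(t-t_0)v_0|<R^3\},
$$
$$
\tQ_r(z_0)=\tQ_{r,r}(z_0),\qquad Q_r(z_0)=\tQ_r(z_0)\cap\{t<t_0\}.
$$
The center is omitted when $z_0=0$. For $\sigma>0$, we write
$$
\av{f}{\sigma,G}=\Big(\fint_G|f|^\sigma\,dz\Big)^{1/\sigma}.
$$
By \emph{scaling} we mean the substitution
$$
u(z)\mapsto r^{-2}u(t_0+r^2t,\ x_0+r^3x-r^2tv_0,\ v_0+rv).
$$
Under it, $Yu$, $D_v^2u$, and $(-\Delta_x)^{1/3}u$ are simply composed with the change of variables.

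Fix $\delta\in(0,1)$ and $L\ge0$. Let $\bS$ be the space of symmetric $d\times d$ matrices, and let $\bS_\delta$ consist of those with eigenvalues in $[\delta,\delta^{-1}]$. For $M\in\bS$ and $\su=(\su_0,\su_1,\su_2)\in\bR\times\bR^d\times\bS$, put $a:M=a^{ij}M_{ij}$, $|\su|=\max_i|\su_i|$, and
$$
\cP(M)=\max_{a\in\bS_\delta}a:M,\qquad \cP_L(\su)=\cP(\su_2)+L|\su_1|+L|\su_0|.
$$
Both functions are subadditive and positively homogeneous. We abbreviate $[u]=(u,D_vu,D_v^2u)$ and $H[u](z)=H(z,[u](z))$. Let $\cF$ be the set of functions $F:\bS\to\bR$ with
$$
F(0)=0,\qquad F(M)-F(M')\le\cP(M-M')\quad\forall M,M'\in\bS.
$$
If $F\in\cF$ is convex, its subgradients lie in $\bS_\delta$, because $\cP$ is the support function of $\bS_\delta$.

Given $p,r_1,\dots,r_d,q\in(1,\infty)$ and weights $w_0,\dots,w_d$ on $\bR$, we denote by $E$ the mixed-norm space of \cite{DY}. Its norm $\|\cdot\|$ is obtained by taking successively the norms of $L_p(dx)$, $L_{r_1}(w_1\,dv_1),\dots,L_{r_d}(w_d\,dv_d)$, and $L_q(w_0\,dt)$. This space is reflexive, and $C_0^\infty$ is dense in it. For an open set $G$, the space $S_E(G)$ is defined by the norm
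$$
\|u\|_{S_E(G)}=\big\|(|u|+|D_vu|+|D_v^2u|+|Yu|)1_G\big\|.
$$
We write $S_E=S_E(\bR^{1+2d})$, and $S_\sigma(G)$ if $E=L_\sigma$. Equations and differential inequalities are understood almost everywhere. The letter $N$ denotes constants that may change from line to line.

\begin{assumption}\label{A1}
The function $H(z,\su)$ is measurable in $z\in\bR^{1+2d}$, and
$$
H(z,\su)-H(z,\su')\le\cP_L(\su-\su')\quad\forall z,\su,\su'.
$$
\end{assumption}

\begin{assumption}[$\gamma_0$]\label{A2}
There are $R_0\in(0,1]$ and functions $\bar f(z)$ and $F(z,M)$, measurable in $z$, such that $F(z,\cdot)\in\cF$ and
$$
|H(z,0,0,M)-F(z,M)|\le\bar f(z)\quad\forall z,M.
$$
Moreover, for any $z_0$ and $r\le R_0$, there is a convex $\bar F\in\cF$ such that
$$
\fint_{\tQ_r(z_0)}\ \sup_{M\ne0}\frac{|F(z,M)-\bar F(M)|}{|M|}\,dz\le\gamma_0.
$$
\end{assumption}

The range of exponents is described by the Aleksandrov estimate.

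\begin{definition}\label{adm}
A number $p_0\in(2d+1,\infty)$ is \emph{admissible} if there is a constant $N$ such that
\begin{equation}\label{abp}
\sup_{Q_1}u\le N\big\|(Yu-\cP(D_v^2u))_+\big\|_{L_{p_0}(Q_1)}
\end{equation}
for all $u\in C^2(\overline{Q_1})$ vanishing near the bottom and the lateral sides of $Q_1$. We denote by $p_*=p_*(d,\delta)$ the infimum of the admissible numbers.
\end{definition}

By Theorem \ref{KS} below, $p_*<\infty$. By H\"older's inequality, every $p_0>p_*$ is admissible.

\subsection{Main result}
We put $\lambda_0=2L+L^2/\delta$.

\begin{theorem}\label{main}
Let $p_0$ be admissible, let $p,r_1,\dots,r_d,q\in(p_0,\infty)$, and suppose that the Muckenhoupt constants satisfy
$$
[w_0]_{A_{q/p_0}}\le K,\qquad [w_i]_{A_{r_i/p_0}}\le K,\quad i=1,\dots,d.
$$
Denote $\Theta=(d,\delta,p_0,p,r_1,\dots,r_d,q,K)$. There is $\gamma_0=\gamma_0(\Theta)>0$ such that the following holds under Assumptions \ref{A1} and \ref{A2} $(\gamma_0)$.

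$(i)$ Let $\lambda>0$, $\lambda\ge\lambda_0$, and $\bar f\in E$. Then Eq.~\eqref{eq} has a unique solution $u\in S_E$, and
\begin{equation}\label{est}
\begin{aligned}
&\lambda\|u\|+\lambda^{1/2}\|D_vu\|+\|D_v^2u\|+\|Yu\|+\|(-\Delta_x)^{1/3}u\|\\
&\quad+\|D_v(-\Delta_x)^{1/6}u\|\le N(\Theta)\big(1+\lambda^{-1}R_0^{-2}\big)\|\bar f\|.
\end{aligned}
\end{equation}

$(ii)$ Let $-\infty<S<T<\infty$, $m\in\bR$, and $\varrho=(1+|x|^2+|v|^2)^{m/2}$. Suppose that $\varrho\bar f1_{S<t<T}\in E$. Then there is a unique $u$ such that $\varrho u\in S_E(\bR^{1+2d}_T)$ and
$$
Yu=H[u]\quad\text{for }S<t<T,\qquad u=0\quad\text{for }t\le S.
$$
It satisfies $\|\varrho u\|_{S_E(\bR^{1+2d}_T)}\le N(\Theta,L,R_0,m,T-S)\|\varrho\bar f1_{S<t<T}\|$.
\end{theorem}

In particular, the theorem holds with $E=L_p$ for every $p>p_*$. The next result shows that it does not hold for any $p\in(2d+1,p_*)$, even for constant coefficients.

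\begin{proposition}\label{sharp}
Let $p\in(2d+1,\infty)$. Suppose that there is $N$ such that
\begin{equation}\label{pucci}
\|u\|_{S_p(\bR^{1+2d})}\le N\|Yu-\cP(D_v^2u)+u\|_{L_p(\bR^{1+2d})}\quad\forall u\in S_p(\bR^{1+2d}).
\end{equation}
Then $p$ is admissible.
\end{proposition}

\begin{remark}
We do not determine $p_*$, and we make no claim for $p=p_*$ or $p\le2d+1$. According to \cite[Section 9]{L+}, no exponent below $4d$ works in the Aleksandrov estimate for all $\delta$. A conjecture on the critical exponent is stated in \cite{LMM}.
\end{remark}

\begin{remark}
Consider \eqref{bell} with countably many controls $\omega$, $a\in\bS_\delta$, and $|b|,|c|\le L$. Take $F(z,M)=\sup_\omega a(\omega,z):M$ and $\bar f=\sup_\omega|f(\omega,\cdot)|$. Then Assumption \ref{A2} $(\gamma_0)$ holds if, on each small cylinder,
$$
\fint_{\tQ_r(z_0)}\sup_\omega|a(\omega,z)-\bar a(\omega)|\,dz\le\gamma_0\quad\text{for some }\bar a(\omega)\in\bS_\delta.
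$$
The same applies to Isaacs equations in which a second player acts on $b$, $c$, and $f$ in an arbitrary way and changes $a$ by a small amount.
\end{remark}

\begin{remark}
Let $H_0$ be any function satisfying Assumption \ref{A1} with $H_0(z,0)$ bounded, and let $k>0$. Then $H=\max\{H_0,\cP(\su_2)-k\}$ satisfies our assumptions with $F=\cP$ and $\bar f=k+|H_0(z,0)|$. Theorem \ref{main} $(ii)$ with $m<-2d$ shows that the Cauchy problem for $H$ has a solution with $D_v^2u\in L_{p,\mathrm{loc}}$, for any given finite $p$. No convexity of $H_0$ and no regularity in $z$ is needed. This is a kinetic $L_p$ analogue of the existence theorems for cut-off equations in \cite{K18}.
\end{remark}

\section{Auxiliary results}\label{s3}

From now on, $p_0$ and $E$ are as in Theorem \ref{main}.

\subsection{Known results}

\begin{theorem}[\cite{HZ,L+}]\label{KS}
$(i)$ Admissible numbers exist.

$(ii)$ There are $\alpha_0,r_0\in(0,1)$ and $N$, depending only on $d$ and $\delta$, with the following property. Let $w$ be Lipschitz in $\tQ_1$ with $D_v^2w$ bounded, and let $Yw=a(z):D_v^2w$ in $\tQ_1$ for a Borel $\bS_\delta$-valued $a$. Then
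$$
|w(z)-w(z')|\le N|z-z'|^{\alpha_0}\sup_{\tQ_1}|w|,\qquad z,z'\in\tQ_{r_0}.
$$
\end{theorem}

Assertion $(ii)$ is \cite[Theorem 1.1 (iii)]{HZ} after time reversal and scaling. For $(i)$, see \cite[Theorem 1.1]{L+} or \cite[Section 2]{HZ}. The latter gives, for some $p_0>2d+1$, the bound $\mathbb E\int_0^1|f|(t,X_t,V_t)\,dt\le N\|f\|_{L_{p_0}}$ whenever $dX=V\,dt$ and $dV=\sqrt{2a_t}\,dW$ with a progressively measurable $\bS_\delta$-valued $a_t$. To deduce \eqref{abp}, choose a smooth $\bS_\delta$-valued $a(z)$ with $a:D_v^2u\ge\cP(D_v^2u)-\varepsilon$, apply It\^o's formula, and let $\varepsilon\to0$.

Next is the parabolic Evans--Krylov--Schauder estimate. See \cite{W}, and \cite{CKS} for the fact that strong solutions are viscosity solutions.

\begin{theorem}\label{EK}
There is $\alpha_1=\alpha_1(d,\delta)\in(0,1)$ such that the following holds for $\alpha\in(0,\alpha_1]$. Let $C_r=(-r^2,r^2)\times B_r$ and let $F\in\cF$ be convex. If $U\in W^{1,2}_\infty(C_1)$ and $\partial_tU-F(D^2U)=g\in C^{\alpha/2,\alpha}(C_1)$, then
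$$
\|U\|_{C^{1+\alpha/2,2+\alpha}(C_{1/2})}\le N(d,\delta,\alpha)\big(\sup_{C_1}|U|+\|g\|_{C^{\alpha/2,\alpha}(C_1)}\big).
$$
\end{theorem}

\begin{lemma}\label{lin}
Let $a\in\bS_\delta$ be constant, and let $\Gamma g$ be the solution of $Yw-a:D_v^2w=g$ given by Kolmogorov's fundamental solution. Below, $N=N(d,\delta)$.

$(i)$ If $g\in L_2$ vanishes outside $\tQ_2$, then
$$
\|\Gamma g\|_{L_1(\tQ_2)}+\sup_{\tau>0}\tau\big|\{|D_v^2\Gamma g|>\tau\}\big|\le N\|g\|_{L_1}.
$$

$(ii)$ If $Yw=a:D_v^2w$ in $\tQ_{3/2}$, then $\sup_{\tQ_1}|D_v^2w|\le N\|w\|_{L_1(\tQ_{3/2})}$.

$(iii)$ For $\sigma>2d+1$, the space $S_\sigma(\tQ_2)$ is compactly embedded in $C(\overline{\tQ_1})$, and $\sup_{Q_1}|u|\le N(d,\sigma)\|u\|_{S_\sigma(Q_2)}$.
\end{lemma}

These facts are classical (see \cite{Fo,BCM,BCLP}), and a linear change of variables reduces them to $a=I$. The kernel of $\Gamma$ vanishes for negative times, has unit mass for positive times, is smooth away from the pole, and is homogeneous of degree $-4d$. Hence the $L_2$-bounded operator $D_v^2\Gamma$ is a Calder\'on--Zygmund operator on the Kolmogorov group, which gives $(i)$. Assertion $(ii)$ is hypoellipticity. Assertion $(iii)$ holds because the kernel is locally in $L_{\sigma/(\sigma-1)}$.

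Functions in $S_{\sigma,\mathrm{loc}}$ can be approximated in that space by the smooth functions
$$
u^{\varepsilon}(z)=\int u(t+t',x+x'-tv',v+v')\,\eta_\varepsilon(z')\,dz',
$$
where $\eta_\varepsilon$ is a standard mollifier. Indeed, this operation commutes with $Y$ and $D_v$. For $\sigma>2d+1$, the convergence is also locally uniform.

For $c\ge1$ and a scalar- or matrix-valued $f$, define
$$
\bM_{\sigma,c}f(z)=\sup_{r>0}\av{f}{\sigma,\tQ_{r,cr}(z)},\qquad
f^\#(z)=\sup_{r>0}\inf_M\av{f-M}{1/2,\tQ_r(z)},
$$
where $M$ runs over constants. We write $\bM_\sigma=\bM_{\sigma,1}$.

\begin{lemma}\label{spaces}
There are $s=s(\Theta)>p_0$ and $N=N(\Theta)$ such that for $f\in E$ and $u\in S_E$:

$(i)$ $\|\bM_{\sigma,c}f\|\le N\|f\|$ for all $\sigma\in(0,s]$ and $c\ge1$;

$(ii)$ $\|f\|\le N\|f^\#\|$;

$(iii)$ $\|(-\Delta_x)^{1/3}u\|+\|D_v(-\Delta_x)^{1/6}u\|\le N\|Yu-\Delta_vu\|$;

$(iv)$ $\|D_vu\|\le\varepsilon\|D_v^2u\|+N\varepsilon^{-1}\|u\|$ for all $\varepsilon>0$.
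\end{lemma}

\begin{proof}
By the openness of the $A_p$ condition, there is $s>p_0$ below all the exponents such that $w_0\in A_{q/s}$ and $w_i\in A_{r_i/s}$. Then $(i)$ is \cite[Corollary 3.2 (i)]{DY} applied to $|f|^s$, together with H\"older's inequality. Assertion $(ii)$ is \cite[Corollary 3.2 (ii)]{DY} applied to $|f|^{1/2}$, since $||f|^{1/2}-|M|^{1/2}|\le|f-M|^{1/2}$. The cylinders in \cite{DY} are one-sided and uncentered, but by \cite[Lemma 3.1]{DY} this changes the constants only by a factor $N(d)$. The last two assertions are \cite[Theorem 6.1 and Lemma A.3]{DY}.
\end{proof}

We note two consequences of $(i)$. For $R\ge1$ and $z\in\tQ_1$, we have $\tQ_R\subset\tQ_{2R}(z)$. Hence
\begin{equation}\label{growth}
\sup_{R\ge1}\av{f}{s,\tQ_R}\le N\|f\|/\|1_{\tQ_1}\|.
\end{equation}
Also, $\bM_11_{\tQ_1}(z)\ge N^{-1}(1+|z|)^{-4d-2}$, and therefore
\begin{equation}\label{kappa}
\kappa(z):=(1+|z|^2)^{-2d-1}\in E.
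\end{equation}

\subsection{Maximum principle and passage to the limit}

\begin{lemma}\label{mp}
Let $\lambda>0$, $\lambda\ge\lambda_0$, $T\le\infty$, and $z_0\in\bR^{1+2d}_T$. Suppose that $u\in S_{p_0,\mathrm{loc}}(\bR^{1+2d}_T)$, $f\ge0$, and
$$
Yu-\cP_L[u]+\lambda u\le f\quad\text{in }\bR^{1+2d}_T.
$$
Then the following holds with $N=N(d,\delta,p_0)\ge1$.

$(i)$ For $r\ge\lambda^{-1/2}$,
$$
\sup_{Q_r(z_0)}u_+\le Nr^2\av{f}{p_0,Q_{2r}(z_0)}+N(\lambda^{1/2}r)^{-1}\sup_{Q_{2r}(z_0)}u_+.
$$

$(ii)$ If $\sup_{Q_r(z_0)}u_+$ grows at most polynomially in $r$, then
$$
\lambda u(z_0)\le N\sum_{k\ge1}2^{-k^2/4}\av{f}{p_0,Q_{2^k\lambda^{-1/2}}(z_0)}.
$$
\end{lemma}

\begin{proof}
$(i)$ We may assume that $z_0=0$ and, after mollification, that $u$ is smooth. Note that $L\le\lambda/2$ and $L\le\lambda^{1/2}$. Take $\zeta\in C_0^\infty(\tQ_{2r})$ with $0\le\zeta\le1$, $\zeta=1$ on $\tQ_r$, and $|Y\zeta|+|D_v^2\zeta|+r^{-1}|D_v\zeta|\le Nr^{-2}$. Put
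$$
m=\sup_{Q_{2r}}u_+,\qquad \psi=m(1-\zeta)+N_1m(\lambda^{1/2}r)^{-1},\qquad U=u-\psi.
$$
If $N_1=N_1(d,\delta)$ is large, then
$$
-Y\psi+\cP_L[\psi]-\lambda\psi\le Nm\lambda^{1/2}r^{-1}-\lambda\psi/2\le0.
$$
By subadditivity, $YU-\cP_L[U]+\lambda U\le f$.

The function $V=U_+^3$ is in $C^2(\overline{Q_{2r}})$ and vanishes near the bottom and the lateral sides of $Q_{2r}$. Since $\cP(A+B)\ge\cP(A)+\delta\operatorname{tr}B$ for $B\ge0$, and $\lambda\ge L^2/\delta$, we have
$$
YV-\cP(D_v^2V)\le3U_+^2\big(f+L|D_vU|-\lambda U/2\big)-6\delta U_+|D_vU|^2\le3U_+^2f.
$$
By \eqref{abp} and scaling, $\sup_{Q_{2r}}U_+\le Nr^2\av{f}{p_0,Q_{2r}}$. This proves $(i)$.

$(ii)$ Let $m_k$ and $A_k$ be the supremum of $u_+$ and the $L_{p_0}$-average of $f$ over $Q_{2^k\lambda^{-1/2}}(z_0)$. By $(i)$, $m_k\le N\lambda^{-1}4^kA_{k+1}+N2^{-k}m_{k+1}$. We iterate this inequality, as in \cite[Lemma 5.2]{DY}. The remainder $N^k2^{-k(k-1)/2}m_k$ tends to zero, and so
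$$
\lambda m_0\le\sum_{k\ge0}N^{k+1}4^k2^{-k(k-1)/2}A_{k+1}.
$$
The assertion follows.
\end{proof}

By Lemma \ref{lin} $(iii)$ and \eqref{growth}, every $u\in S_E(\bR^{1+2d}_T)$ satisfies the growth condition in $(ii)$. Applying $(ii)$ to $u_1-u_2$ and to $\pm u$, we obtain the following.

\begin{corollary}\label{comp}
Let Assumption \ref{A1} hold, $\lambda>0$, and $\lambda\ge\lambda_0$.

$(i)$ If $u_1,u_2\in S_E(\bR^{1+2d}_T)$ and $Yu_1+\lambda u_1-H[u_1]\le Yu_2+\lambda u_2-H[u_2]$, then $u_1\le u_2$.

$(ii)$ If $u\in S_E$ solves \eqref{eq}, then $\lambda|u|\le N\bM_{p_0}(H(\cdot,0))$.
\end{corollary}

The next lemma is a kinetic version of Krylov's theorem on passing to the limit under a nonlinear operator (see \cite{K18}).

\begin{lemma}\label{limit}
Let $H_n$ and $H$ satisfy Assumption \ref{A1}, and let $H_n[\phi]\to H[\phi]$ in $E$ for every $\phi\in S_E$. Let $u_n$ be a bounded sequence in $S_E$ with $Yu_n+\lambda u_n\ge H_n[u_n]$. Then a subsequence converges weakly in $S_E$ to a function $u$ with $Yu+\lambda u\ge H[u]$. The same holds with $=$ in place of $\ge$.
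\end{lemma}

\begin{proof}
By reflexivity, \eqref{growth}, and Lemma \ref{lin} $(iii)$, we may assume that $u_n\to u$ weakly in $S_E$ and locally uniformly. Put $\phi_n=u-u_n$. By Assumption \ref{A1},
$$
Y\phi_n-\cP_L[\phi_n]\le e_n:=Yu+\lambda u_n-H_n[u],
$$
and $e_n\to e:=Yu+\lambda u-H[u]$ in $L_{p_0,\mathrm{loc}}$.

Fix $\varepsilon>0$ and $\mu>\lambda_0$. The function $U=\phi_n+\varepsilon/\mu$ satisfies
$$
YU-\cP_L[U]+\mu U\le(e_n+\mu\phi_n+2\varepsilon)_+.
$$
Apply Lemma \ref{mp} $(i)$ with $\mu$ in place of $\lambda$ and $r=2N\mu^{-1/2}$, where $N$ is the constant of that lemma. Letting $n\to\infty$, we get
$$
\varepsilon\le8N^3\av{(e+2\varepsilon)_+}{p_0,Q_{2r}(z_0)}\quad\forall z_0.
$$
Now let $\mu\to\infty$. By the Lebesgue differentiation theorem for kinetic cylinders, $e>-2\varepsilon$ a.e. Hence $e\ge0$. In the case of equality, the same argument with $\phi_n=u_n-u$ gives $-e\ge0$.
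\end{proof}

\section{Solvability of the model equation}\label{s4}

Here the coefficients are constant and the free terms are smooth. The first lemma belongs to the classical theory \cite{K80,Li}. Since our drift is unbounded, we include a proof. It uses a monotone scheme in the sense of \cite{BS}.

\begin{lemma}\label{semi}
Let $a_\omega\in\bS_\delta$, $b_\omega\in\bR^d$, and $c_\omega\in\bR$ be constants with $|b_\omega|,|c_\omega|\le L$, where $\omega$ ranges over any nonempty set. Let $g_\omega$ be a bounded family in $C_b^2(\bR^{1+2d})$, and let $\lambda>L$. Then there is a bounded, Lipschitz, semiconvex function $u$ on $\bR^{1+2d}$ such that $D_v^2u\in L_{\infty,\mathrm{loc}}$ and
\begin{equation}\label{model}
Yu+\lambda u=\sup_\omega\big(a_\omega:D_v^2u+b_\omega\cdot D_vu+c_\omega u+g_\omega\big).
\end{equation}
\end{lemma}

\begin{proof}
For small $\tau>0$, set
$$
A^\tau_\omega\phi(z)=(1+c_\omega\tau)\,2^{-d}\sum_{y\in\{-1,1\}^d}\phi\big(t-\tau,\ x+\tau v,\ v+\tau b_\omega+\sqrt{2\tau}\,a_\omega^{1/2}y\big).
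$$
These operators preserve order. For smooth $\phi$, locally uniformly in $z$ and uniformly in $\omega$,
\begin{equation}\label{cons}
\tau^{-1}(A_\omega^\tau\phi-\phi)\to-Y\phi+a_\omega:D_v^2\phi+b_\omega\cdot D_v\phi+c_\omega\phi.
\end{equation}

\textit{Step 1: the scheme.} The map $\phi\mapsto(1+\lambda\tau)^{-1}\sup_\omega(A^\tau_\omega\phi+\tau g_\omega)$ is a contraction of $C_b$. Let $u_\tau$ be its fixed point. Put $\varepsilon=(\lambda-L)/4$ and $|z|_\varepsilon^2=t^2+\varepsilon^2|x|^2+|v|^2$. Let $\mathcal K_G$ be the closed set of $\phi\in C_b$ such that, for all $z,z'$,
$$
|\phi|\le G,\qquad|\phi(z+z')-\phi(z)|\le G|z'|_\varepsilon,
$$
$$
\phi(z+z')+\phi(z-z')-2\phi(z)\ge-G|z'|_\varepsilon^2.
$$
Choose $G$ so that $g_\omega\in\mathcal K_{\varepsilon G}$ for all $\omega$. The linear map $z\mapsto(t,x+\tau v,v)$ increases $|\cdot|_\varepsilon$ by a factor of at most $1+\varepsilon\tau$. For small $\tau$,
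$$
(1+L\tau)(1+\varepsilon\tau)^2+\varepsilon\tau\le1+\lambda\tau.
$$
Since $\mathcal K_G$ is closed under suprema, the contraction maps $\mathcal K_G$ into itself. Hence $u_\tau\in\mathcal K_G$, and $u_\tau\to u\in\mathcal K_G$ locally uniformly along a sequence $\tau\to0$.

\textit{Step 2: a bound for $D_v^2u$.} Fix $\omega$. Integrate the inequality $A_\omega^\tau u_\tau+\tau g_\omega\le(1+\lambda\tau)u_\tau$ against a nonnegative test function. Move $A_\omega^\tau$ to the test function by a volume-preserving change of variables, divide by $\tau$, and pass to the limit. In the sense of distributions,
$$
a_\omega:D_v^2u\le Yu+\lambda u-b_\omega\cdot D_vu-c_\omega u-g_\omega\in L_{\infty,\mathrm{loc}}.
$$
By semiconvexity, $D_v^2u$ is a matrix-valued measure bounded below by $-GI\,dz$. As $a_\omega\ge\delta I$, we conclude that $D_v^2u\in L_{\infty,\mathrm{loc}}$.

\textit{Step 3: the equation.} By Aleksandrov's theorem, at almost every $z_0$ the function $u$ has a second-order Taylor polynomial $\phi$, and $Y\phi=Yu$ and $[\phi]=[u]$ at $z_0$. For $\eta>0$, put $\phi_\eta=\phi+\eta|z-z_0|^2$. Then $u-\phi_\eta$ has a strict maximum at $z_0$ in a small closed ball. The maximum of $u_\tau-\phi_\eta$ over this ball is a number $m_\tau\to0$, attained at points $z_\tau\to z_0$. Therefore, at $z_\tau$,
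$$
(1+\lambda\tau)(\phi_\eta+m_\tau)\le\sup_\omega\big(A_\omega^\tau(\phi_\eta+m_\tau)+\tau g_\omega\big).
$$
Using \eqref{cons} and letting $\tau\to0$ and then $\eta\to0$, we obtain \eqref{model} at $z_0$ with $\le$ in place of $=$. The opposite inequality follows by taking $\eta<0$ and minima.
\end{proof}

\begin{lemma}\label{decay}
Let $\lambda>0$, $\lambda\ge\lambda_0$, and let $\sk=(\sk_0,\sk_1,\sk_2)$ and $g$ be of class $C_0^\infty(\bR^{1+2d})$. Then the equation
\begin{equation}\label{shift}
Yu+\lambda u=\cP_L([u]-\sk)+g
\end{equation}
has a bounded Lipschitz solution with $D_v^2u\in L_{\infty,\mathrm{loc}}$. Moreover, there are compactly supported $u_j\in S_\infty(\bR^{1+2d})$ such that $u_j=u$ for $|z|<j$ and
$$
|Yu_j-\cP(D_v^2u_j)+\lambda u_j|\le N\kappa,
$$
where $N$ is independent of $j$.
\end{lemma}

\begin{proof}
Eq.~\eqref{shift} has the form \eqref{model} with $\omega=(a,b,c)$ and $g_\omega=g-a:\sk_2-b\cdot\sk_1-c\sk_0$. Let $u$ be given by Lemma \ref{semi}. Apply Lemma \ref{mp} $(ii)$ to $\pm u$ with $f=|g|+N|\sk|$. The cylinder $Q_r(z)$ meets the support of $f$ only if $|z|\le N(1+r)^3$. Hence $u$ decays faster than any power of $|z|$. By semiconvexity, for a.e.\ $z$ and all $\tau\in(0,1]$,
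$$
|D_vu(z)|\le2\tau^{-1}\sup_{|z'-z|\le1}|u(z')|+N\tau.
$$
So $D_vu$ also decays faster than any power, and $|u|+|D_vu|\le N\kappa$.

Take a nonnegative $\zeta\in C_0^\infty$ equal to $1$ for $|z|<1$, and put $\zeta_j=\zeta(\cdot/j)$ and $u_j=\zeta_ju$. The functions $Y\zeta_j$, $D_v\zeta_j$, and $D_v^2\zeta_j$ are bounded uniformly in $j$. By \eqref{shift} and the positive homogeneity of $\cP$,
$$
|Yu_j-\cP(D_v^2u_j)+\lambda u_j|\le N(|u|+|D_vu|+|\sk|+|g|)\le N\kappa.\qedhere
$$
\end{proof}

\section{Mean oscillation estimate for the model equation}\label{s5}

In this section, $F\in\cF$ is convex and independent of $z$, and $N=N(d,\delta,p_0)$. We prove the following nonlinear counterpart of the mean oscillation estimates in \cite[Sections 5 and 6]{DY}.

\begin{proposition}\label{osc}
There are $\alpha\in(0,1)$ and $\nu_0\ge2$, depending only on $d$ and $\delta$, such that the following holds. Let $u\in S_E$, $f=Yu-F(D_v^2u)$, $\nu\ge\nu_0$, $r>0$, and $z_0\in\bR^{1+2d}$. Then
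\begin{align*}
&\inf_{M\in\bS}\av{D_v^2u-M}{1/2,\tQ_r(z_0)}\le N\nu^{-\alpha}\av{D_v^2u}{p_0,\tQ_{2\nu r}(z_0)}+N\nu^{4d+2}\av{f}{p_0,\tQ_{2\nu r}(z_0)}\\
&\qquad+N\nu^{-\alpha}\sum_{k\ge0}2^{-k}\av{(-\Delta_x)^{1/3}u}{p_0,\tQ_{2\nu r,2^{k+1}\nu r}(z_0)}.
\end{align*}
\end{proposition}

The proof comes after three lemmas. By an \emph{$F$-polynomial with Hessian $M$} we mean a function
$$
\Pi(t,v)=c_0+c_1\cdot v+\tfrac12Mv\cdot v+F(M)t.
$$
The first lemma is our replacement for Lin's estimate.

\begin{lemma}\label{weak}
Let $u\in S_{p_0}(\tQ_{2r})$, $f=Yu-F(D_v^2u)$, and let $\Pi$ be an $F$-polynomial with Hessian $M$. Then
$$
\av{D_v^2u-M}{1/2,\tQ_r}\le Nr^{-2}\av{u-\Pi}{1,\tQ_{2r}}+N\av{f}{1,\tQ_{2r}}.
$$
\end{lemma}

\begin{proof}
By scaling, we may take $r=1$. Let $a\in\bS_\delta$ be a subgradient of $F$ at $M$, and let $w=u-\Pi$. By convexity,
$$
g:=Yw-a:D_v^2w=f+F(D_v^2u)-F(M)-a:(D_v^2u-M)\ge f.
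$$
Thus $|g|\le g+2|f|$. Multiply this by a nonnegative $\zeta\in C_0^\infty(\tQ_2)$ equal to $1$ on $\tQ_{3/2}$, and integrate by parts in $\int\zeta g$. We get
$$
\|g\|_{L_1(\tQ_{3/2})}\le NJ,\qquad J:=\|w\|_{L_1(\tQ_2)}+\|f\|_{L_1(\tQ_2)}.
$$
Let $w_1=\Gamma(g1_{\tQ_{3/2}})$. By Lemma \ref{lin} $(i)$, both $\|w_1\|_{L_1(\tQ_2)}$ and the weak $L_1$ quasi-norm of $D_v^2w_1$ are at most $NJ$. The latter bound implies that $\av{D_v^2w_1}{1/2,\tQ_1}\le NJ$. Finally, $|D_v^2(w-w_1)|\le NJ$ in $\tQ_1$ by Lemma \ref{lin} $(ii)$.
\end{proof}

\begin{lemma}\label{taylor}
There are $\alpha,r_*\in(0,1)$, depending only on $d$ and $\delta$, with the following property. If $h$ is Lipschitz in $\tQ_1$, $D_v^2h$ is bounded, and $Yh=F(D_v^2h)$ in $\tQ_1$, then there is an $F$-polynomial $\Pi$ such that
$$
\sup_{\tQ_r}|h-\Pi|\le Nr^{2+\alpha}\sup_{\tQ_1}|h|\quad\forall r\le r_*.
$$
\end{lemma}

\begin{proof}
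The map $F\mapsto cF(\cdot/c)$ preserves $\cF$ and convexity, so we may assume that $\sup|h|=1$. We may also assume that $\alpha_0$ in Theorem \ref{KS} is irrational. Note that
$$
-\cP(M'-M)\le F(M)-F(M')\le\cP(M-M').
$$
Hence $F(M)-F(M')=a:(M-M')$ for some $a\in\bS_\delta$ depending measurably on $(M,M')$. Therefore Theorem \ref{KS} $(ii)$ applies to $h$ and to the differences $h_y(z)=h(t,x+y,v)-h(t,x,v)$.

\textit{Regularity in $x$.} Suppose that $h$ is $\beta$-H\"older in $x$ in $\tQ_\rho$ with constant $N$, where $\beta\in(0,1]$. This is true for $\beta=\alpha_0$ and $\rho=r_0$. For $0<|y|\le\rho^3/2$, the functions $|y|^{-\beta}h_y$ are uniformly bounded in $\tQ_{\rho/2}$. So they are uniformly $\alpha_0$-H\"older in $\tQ_{r_0\rho/2}$. By \cite[Lemma 5.6]{CC}, $h$ is then H\"older in $x$ with exponent $\min\{1,\beta+\alpha_0\}$ in a smaller cylinder. We reach $\beta=1$ in a number of steps depending only on $\alpha_0$. One more step bounds the difference quotients in $C^{\alpha_0}$. Thus, for some $\rho=\rho(d,\delta)>0$,
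\begin{equation}\label{Dx}
\|D_xh\|_{C^{\alpha_0}(\tQ_\rho)}\le N.
\end{equation}

\textit{Regularity in $t$ and $v$.} For a.e.\ $x\in B_{\rho^3}$, the function $U=h(\cdot,x,\cdot)$ is in $W^{1,2}_\infty(C_\rho)$ and solves
$$
\partial_tU-F(D^2U)=v\cdot D_xh(t,x,v).
$$
Let $\alpha=\min\{\alpha_0,\alpha_1\}$. By \eqref{Dx} and Theorem \ref{EK}, $\|U\|_{C^{1+\alpha/2,2+\alpha}(C_{\rho/2})}\le N$. Letting $x\to0$, we see that this bound and the equation also hold for $x=0$. At $(t,v)=(0,0)$, the right-hand side of the equation vanishes. Hence the parabolic Taylor polynomial $\Pi$ of $h(\cdot,0,\cdot)$ at the origin is an $F$-polynomial. For $z\in\tQ_r$ with $r\le\rho/2$, \eqref{Dx} gives
$$
|h(z)-\Pi(t,v)|\le N|x|+|h(t,0,v)-\Pi(t,v)|\le Nr^3+Nr^{2+\alpha}.\qedhere
$$
\end{proof}

\begin{lemma}[Poincar\'e inequality]\label{poin}
Let $u\in S_{p_0}(\tQ_2)$. Suppose that $u$ and $g=(-\Delta_x)^{1/3}u$ are in $L_p(\bR^d)$ as functions of $x$ for a.e.\ $(t,v)$. Then there is an affine function $\ell(v)$ such that
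$$
\sup_{\tQ_1}|u-\ell|\le N\av{|Yu|+|D_v^2u|}{p_0,\tQ_2}+N\sum_{k\ge0}2^{-k}\av{g}{p_0,\tQ_{2,2^{k+1}}}.
$$
\end{lemma}

\begin{proof}
Fix $\psi\in C_0^\infty(B_8)$ with unit integral, and put $\bar u(t,v)=\int u\psi\,dx$. For a.e.\ $(t,v)$ and $x\in B_8$,
$$
u(t,x,v)-\bar u(t,v)=\int k(x,y)g(t,y,v)\,dy,
$$
where
$$
k(x,y)=c_d\int\big(|x-y|^{2/3-d}-|x'-y|^{2/3-d}\big)\psi(x')\,dx'.
$$
For Schwartz functions of $x$, this is the Riesz potential formula. It extends to $H^{2/3}_p(\bR^d)$ by density, because
$$
|k(x,y)|\le N|x-y|^{2/3-d}\ \text{ for }|y|<64,\qquad |k(x,y)|\le N|y|^{-d-1/3}\ \text{ for }|y|\ge64.
$$
We use Young's inequality for $|y|<64$ and H\"older's inequality on the shells $8^k\le|y|<8^{k+1}$, $k\ge2$. Then we take the $L_{p_0}$ norm in $(t,v)$. This gives
\begin{equation}\label{tail}
\|u-\bar u\|_{L_{p_0}(\tQ_2)}\le N\sum_{k\ge0}2^{-k}\av{g}{p_0,\tQ_{2,2^{k+1}}}.
\end{equation}

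Next, we have
$$
D_v^2\bar u=\int\psi D_v^2u\,dx,\qquad \partial_t\bar u=\int\big(\psi\,Yu-(u-\bar u)\,v\cdot D\psi\big)\,dx.
$$
By the parabolic Poincar\'e inequality (see \cite[Section 4.2]{K08}), there is an affine $\ell(v)$ with
$$
\|\bar u-\ell\|_{L_{p_0}(C_2)}\le N\big\||\partial_t\bar u|+|D_v^2\bar u|\big\|_{L_{p_0}(C_2)}.
$$
Together with \eqref{tail}, this bounds $\|u-\ell\|_{L_{p_0}(\tQ_2)}$ by the right-hand side of the asserted inequality. Since $Y\ell=0$ and $D_v^2\ell=0$, interpolation in $v$ gives the same bound for $\|u-\ell\|_{S_{p_0}(\tQ_2)}$. It remains to use Lemma \ref{lin} $(iii)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{osc}]
Let $\nu_0=2/r_*$. By scaling, we may assume that $z_0=0$ and $r=1/\nu$. It suffices to prove that
\begin{equation}\label{loc}
\inf_M\av{D_v^2u-M}{1/2,\tQ_{1/\nu}}\le N\nu^{-\alpha}\sup_{\tQ_1}|u|+N\nu^{4d+2}\|f\|_{L_{p_0}(\tQ_2)}
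\end{equation}
for all $u\in S_{p_0,\mathrm{loc}}(\bR^{1+2d})$. Indeed, we then apply \eqref{loc} to $u-\ell$ and use Lemma \ref{poin} and the bound $|Yu|\le|f|+N|D_v^2u|$. After mollification, we may assume that $u$ is smooth.

For $\omega\in\bS$ with $|\omega|\le\sup_{\tQ_2}|D_v^2u|$, let $a_\omega$ be a subgradient of $F$ at $\omega$. The function
$$
F_1(M)=\sup_\omega\big(F(\omega)+a_\omega:(M-\omega)\big)
$$
is convex, belongs to $\cF$, and satisfies $F_1(D_v^2u)=F(D_v^2u)$ in $\tQ_2$. So we may assume that $F=F_1$. Take $\phi\in C_0^\infty(\tQ_2)$ with $0\le\phi\le1$ and $\phi=1$ on $\tQ_1$, and set
$$
g_\omega=e^{-t}\phi\big(F(\omega)+a_\omega:(D_v^2u-\omega)-Yu\big).
$$
This family is bounded in $C_b^2$, and $\sup_\omega g_\omega=-e^{-t}\phi f$. Lemma \ref{semi} with $L=0$ and $\lambda=1$ gives a bounded solution of
$$
YW+W=\sup_\omega(a_\omega:D_v^2W+g_\omega).
$$
Both $U=W$ and $U=-W$ satisfy $YU-\cP(D_v^2U)+U\le e^{-t}\phi|f|$. By Lemma \ref{mp} $(ii)$, $|W|\le N\|f\|_{L_{p_0}(\tQ_2)}$. The function $h=u+e^tW$ satisfies
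$$
Yh=F(D_v^2h)\quad\text{in }\tQ_1,\qquad\sup_{\tQ_1}|u-h|\le N\|f\|_{L_{p_0}(\tQ_2)}.
$$
Let $\Pi$ be the $F$-polynomial that Lemma \ref{taylor} provides for $h$. Then
$$
\sup_{\tQ_{2/\nu}}|u-\Pi|\le N\nu^{-2-\alpha}\sup_{\tQ_1}|u|+N\|f\|_{L_{p_0}(\tQ_2)}.
$$
Now \eqref{loc} follows from Lemma \ref{weak} with $r=1/\nu$.
\end{proof}

\section{Proof of Theorem \ref{main} and Proposition \ref{sharp}}\label{s6}

We begin with the a priori estimate.

\begin{proposition}\label{apriori}
There is $\gamma_1=\gamma_1(\Theta)>0$ such that the following holds under Assumptions \ref{A1} and \ref{A2} $(\gamma_1)$. If $\lambda>0$, $\lambda\ge\lambda_0$, $\bar f\in E$, and $u\in S_E$ solves \eqref{eq}, then \eqref{est} holds.
\end{proposition}

\begin{proof}
In this proof, $N=N(\Theta)$. Since $|H(z,0)|\le\bar f(z)$, Corollary \ref{comp} $(ii)$ and Lemma \ref{spaces} $(i)$ give
\begin{equation}\label{u}
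\lambda\|u\|\le N\|\bar f\|.
\end{equation}
Put $\Phi=\bar f+2\lambda|u|+\lambda^{1/2}|D_vu|$, so that $|Yu-F(z,D_v^2u)|\le\Phi$. By Lemma \ref{spaces} $(iii)$,
\begin{equation}\label{frac}
\|Yu\|+\|(-\Delta_x)^{1/3}u\|+\|D_v(-\Delta_x)^{1/6}u\|\le N\|D_v^2u\|+N\|\Phi\|.
\end{equation}

Let $R\le R_0$, and let $\bar F$ correspond to $\tQ_R(z_0)$ in Assumption \ref{A2}. The integrand in that assumption is bounded by $N$. By H\"older's inequality, with $\theta=1/p_0-1/s$,
\begin{equation}\label{freeze}
\av{Yu-\bar F(D_v^2u)}{p_0,\tQ_R(z_0)}\le N\Psi(z_0),\qquad\Psi:=\bM_s\Phi+\gamma_1^\theta\,\bM_s(D_v^2u).
\end{equation}
Fix $\nu\ge\nu_0$ and put $\rho=R_0/(2\nu)$. We estimate the oscillation of $D_v^2u$ over $\tQ_r(z_0)$ in two cases.

\textit{Case $r\le\rho$.} We use Proposition \ref{osc} for $\bar F$ and \eqref{freeze} with $R=2\nu r$.

\textit{Case $r>\rho$.} Let $G(z)=\av{D_v^2u}{1/2,\tQ_\rho(z)}$. By Lemma \ref{weak} with $\Pi=0$ and \eqref{freeze} with $R=2\rho$,
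$$
G\le N\rho^{-2}\bM_1u+N\Psi.
$$
For $z'\in\tQ_r(z_0)$, the set $\{z:z'\in\tQ_\rho(z)\}$ has measure $|\tQ_\rho|$ and lies in $\tQ_{2r}(z_0)$. By Fubini's theorem,
$$
\av{D_v^2u}{1/2,\tQ_r(z_0)}\le N\av{G}{1/2,\tQ_{2r}(z_0)}\le N\bM_{1/2}G(z_0).
$$

Combining the two cases, we get
\begin{align*}
(D_v^2u)^\#&\le N\nu^{-\alpha}\bM_s(D_v^2u)+N\nu^{-\alpha}\sum_{k\ge0}2^{-k}\bM_{s,2^k}\big((-\Delta_x)^{1/3}u\big)\\
&\quad+N\nu^{4d+2}\Psi+N\bM_{1/2}G.
\end{align*}
We take norms and use Lemma \ref{spaces} $(i)$, $(ii)$ and \eqref{frac}. The constant in Lemma \ref{spaces} $(i)$ does not depend on $c$, so the series converges, and
$$
\|D_v^2u\|\le N\big(\nu^{-\alpha}+\nu^{4d+2}\gamma_1^\theta\big)\|D_v^2u\|+N\nu^{4d+2}\big(\|\Phi\|+R_0^{-2}\|u\|\big).
$$
Choose $\nu$ large and then $\gamma_1$ small, so that the first term on the right is absorbed. By \eqref{u} and Lemma \ref{spaces} $(iv)$, for any $\varepsilon\in(0,1)$,
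$$
\|\Phi\|\le\varepsilon\|D_v^2u\|+N\varepsilon^{-1}\|\bar f\|.
$$
For small $\varepsilon$, we obtain $\|D_v^2u\|+\|\Phi\|\le N(1+\lambda^{-1}R_0^{-2})\|\bar f\|$. Together with \eqref{frac}, this is \eqref{est}.
\end{proof}

We take $\gamma_0=\gamma_1/4$ in Theorem \ref{main}. For use in part $(ii)$, we prove part $(i)$ under the weaker Assumption \ref{A2} $(\gamma_1/2)$. We shall use that
\begin{equation}\label{slow}
|z-z_0|\le3r(1+|x_0|+|v_0|)\quad\text{for }z\in\tQ_r(z_0),\ r\le1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} $(i)$]
Uniqueness follows from Corollary \ref{comp}, and the estimate from Proposition \ref{apriori}. It remains to construct a solution. The constants may now depend on $L$ and $\lambda$.

\textit{Step 1: Eq.~\eqref{shift} with $\sk,g\in E$.} The function $\cP_L(\su-\sk(z))+g(z)$ satisfies Assumption \ref{A1}. It satisfies Assumption \ref{A2} with $F=\cP$, $R_0=1$, and $\bar f=|g|+N|\sk|$. By Proposition \ref{apriori}, any solution of \eqref{shift} in $S_E$ obeys
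\begin{equation}\label{b1}
\|u\|_{S_E}\le N(\|\sk\|+\|g\|).
\end{equation}
Let $\sk,g\in C_0^\infty$, and take $u$ and $u_j$ from Lemma \ref{decay}. By \eqref{kappa} and Proposition \ref{apriori}, applied to $\cP$ plus a free term, the sequence $u_j$ is bounded in $S_E$. Hence $u\in S_E$ by Fatou's lemma. For general $\sk,g\in E$, we approximate them in $E$ by $C_0^\infty$ functions and use \eqref{b1} and Lemma \ref{limit}. Thus \eqref{shift} is solvable in $S_E$.

\textit{Step 2: the cut-off equation.} For $n\ge1$, define
\begin{equation}\label{Hn}
H_n(z,\su)=\min_{|\sk|\le n\kappa(z)}\big(H(z,\sk)+\cP_L(\su-\sk)\big).
\end{equation}
This function satisfies Assumption \ref{A1}, and $H_n(z,\su)=H(z,\su)$ for $|\su|\le n\kappa(z)$. We claim that $Yu+\lambda u=H_n[u]$ has a solution in $S_E$.

For a measurable $\sk(z)$ with $|\sk|\le n\kappa$, let $u^{\sk}\in S_E$ solve \eqref{shift} with $g(z)=H(z,\sk(z))$. Since $|g|\le\bar f+Nn\kappa$, \eqref{b1} gives $\|u^{\sk}\|_{S_E}\le N_n$ with $N_n$ independent of $\sk$. By \eqref{Hn}, every $u^{\sk}$ belongs to
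$$
\mathcal U=\{u\in S_E:\ \|u\|_{S_E}\le N_n,\ \ Yu+\lambda u\ge H_n[u]\}.
$$
By Lemma \ref{limit}, $\mathcal U$ is weakly sequentially compact. By \eqref{growth}, the linear functional $J(u)=\int ue^{-|z|}\,dz$ is bounded on $E$. So $J$ attains its minimum over $\mathcal U$ at some $u$.

By the measurable maximum theorem \cite[Theorem 18.19]{AB}, there is a measurable $\sk(z)$ that attains the minimum in \eqref{Hn} for $\su=[u](z)$. Then
$$
Yu+\lambda u\ge H_n[u]=\cP_L([u]-\sk)+H(z,\sk).
$$
Corollary \ref{comp} $(i)$ yields $u^{\sk}\le u$. Since $J(u^{\sk})\ge J(u)$, we have $u=u^{\sk}$. Hence the last inequality is an equality, which proves the claim. We denote this solution by $u_n$.

\textit{Step 3: the limit $n\to\infty$.} We check that $H_n$ satisfies Assumption \ref{A2} $(\gamma_1)$ uniformly in $n$. For $G\in\cF$ and $k>0$, put
$$
G^k(M)=\min_{|M'|\le k}\big(G(M')+\cP(M-M')\big).
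$$
Then $G^k\in\cF$, $G^k=G$ for $|M|\le k$, and $G^k$ is convex if $G$ is. Considering separately $|M|\le k$ and $|M|>k$, we find
\begin{equation}\label{G1}
|G_1^k(M)-G_2^k(M)|\le|M|\sup_{M'\ne0}\frac{|G_1(M')-G_2(M')|}{|M'|},
\end{equation}
\begin{equation}\label{G2}
|G^k(M)-G^{k'}(M)|\le N(d,\delta)(k'/k-1)|M|,\qquad k\le k'.
\end{equation}
For \eqref{G2}, one projects the minimizer for $G^{k'}$ onto the ball of radius $k$.

Let $F_n(z,\cdot)=(F(z,\cdot))^{n\kappa(z)}$. For $\su=(0,0,M)$, Assumption \ref{A1} shows that the minimum in \eqref{Hn} is attained with $\sk_0=0$ and $\sk_1=0$. Therefore
$$
|H_n(z,0,0,M)-F_n(z,M)|\le\bar f(z).
$$
Let $r\le R_0$, and let $\bar F$ correspond to $\tQ_r(z_0)$. By \eqref{slow}, $|\log\kappa(z)-\log\kappa(z_0)|\le N(d)r$ in this cylinder if $r$ is small. By \eqref{G1} and \eqref{G2},
$$
\fint_{\tQ_r(z_0)}\sup_{M\ne0}\frac{|F_n(z,M)-\bar F^{n\kappa(z_0)}(M)|}{|M|}\,dz\le\frac{\gamma_1}2+N(d,\delta)r.
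$$
So Assumption \ref{A2} $(\gamma_1)$ holds for $H_n$ with the same $\bar f$ and with a radius $R_1\le R_0$ independent of $n$. By Proposition \ref{apriori}, the sequence $u_n$ is bounded in $S_E$.

Finally, let $\phi\in S_E$. We have $|H_n[\phi]-H[\phi]|\le N|[\phi]|$, and at almost every point the left-hand side vanishes for large $n$. Hence $H_n[\phi]\to H[\phi]$ in $E$. By Lemma \ref{limit}, a subsequence of $u_n$ converges to a solution of \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(ii)$]
For $t\notin(S,T)$, we replace $H(z,\su)$ with $F(z,\su_2)$ and $\bar f$ with $0$. Both assumptions remain valid. Put $\vartheta=e^{-\lambda t}\varrho$ and $U=\vartheta u$, where $\lambda$ will be chosen below. The functions $\mathsf b=\varrho D_v\varrho^{-1}$, $\mathsf B=\varrho D_v^2\varrho^{-1}$, and $Y\varrho/\varrho$ are bounded by $N(d,m)$. The equation $Yu=H[u]$ is equivalent to $YU+\lambda U=\widetilde H[U]$, where
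$$
\widetilde H(z,\su)=\vartheta H\Big(z,\frac{\su_0}{\vartheta},\frac{\su_1+\su_0\mathsf b}{\vartheta},\frac{\su_2+\su_1\otimes\mathsf b+\mathsf b\otimes\su_1+\su_0\mathsf B}{\vartheta}\Big)+\su_0\frac{Y\varrho}{\varrho}.
$$
This function satisfies Assumption \ref{A1} with some $\widetilde L=\widetilde L(d,\delta,L,m)$ independent of $\lambda$. We fix $\lambda=1+2\widetilde L+\widetilde L^2/\delta$.

For Assumption \ref{A2}, we use $\vartheta F(z,M/\vartheta)$ and $\vartheta\bar f$ in place of $F$ and $\bar f$. On $\tQ_r(z_0)$, we use the convex function $\vartheta_0\bar F(M/\vartheta_0)$, where $\vartheta_0=\vartheta(z_0)$. By \eqref{slow}, for small $r$ and $z\in\tQ_r(z_0)$,
$$
|\vartheta\bar F(M/\vartheta)-\vartheta_0\bar F(M/\vartheta_0)|\le N|\vartheta/\vartheta_0-1||M|\le N(d,\delta,m,\lambda)r|M|.
$$
Thus Assumption \ref{A2} $(\gamma_1/2)$ holds for $\widetilde H$ with a smaller radius. Part $(i)$ gives a solution $U\in S_E$. Since $\widetilde H(z,0)=0$ for $t<S$, Corollary \ref{comp} $(i)$ in $\bR^{1+2d}_S$ shows that $U=0$ for $t\le S$. Then $u=U/\vartheta$ is the desired solution, and its estimate follows from \eqref{est}. Uniqueness follows from Corollary \ref{comp} $(i)$ for $\widetilde H$ in $\bR^{1+2d}_T$.
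\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $u$ be as in Definition \ref{adm}, extended by zero to $\bR^{1+2d}_0$, and let $f=(Yu-\cP(D_v^2u))_+$. For $\varepsilon>0$, choose a nonnegative $g\in C_0^\infty(\bR^{1+2d})$ such that
$$
g\ge e^{-t}f\quad\text{in }Q_1,\qquad\|g\|_{L_p}\le3\|f\|_{L_p(Q_1)}+\varepsilon.
$$
This is possible because $f$ is continuous on $\overline{Q_1}$. Let $U$ be the solution of $YU+U=\cP(D_v^2U)+g$ given by Lemma \ref{decay} with $L=0$, $\lambda=1$, and $\sk=0$. Applying \eqref{pucci} to the truncations from that lemma, we see that $U\in S_p(\bR^{1+2d})$. Applying it to $U$ and using Lemma \ref{lin} $(iii)$, we get
$$
\sup_{Q_1}|U|\le N\|g\|_{L_p}.
$$
The bounded function $V=e^{-t}u-U$ satisfies $YV-\cP(D_v^2V)+V\le0$ in $\bR^{1+2d}_0$. By Lemma \ref{mp} $(ii)$, used with any admissible $p_0$, we have $V\le0$. Hence $\sup_{Q_1}u\le N(\|f\|_{L_p(Q_1)}+\varepsilon)$. Letting $\varepsilon\to0$ gives \eqref{abp} with $p$ in place of $p_0$.
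\end{proof}

\end{document}
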